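\documentclass[10pt, a4paper]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\allowdisplaybreaks

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\elbow}{\, \rfloor \,}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dv}{\mathrm{div}}
\renewcommand{\Re}{\mathbf{Re}}
\renewcommand{\Im}{\mathbf{Im}}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{nonumthm}{Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
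\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{The Plateau Problem for Special Lagrangian Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a compact Calabi-Yau manifold of complex dimension $n \geq 3$ and let $\Gamma$ be a smooth, closed, oriented submanifold of dimension $n-1$. It is shown that $\Gamma$ bounds a special Lagrangian current if and only if it is isotropic and null-homologous. The current can be taken to be a countable sum of smooth special Lagrangian discs with smooth real weights. The reason is that a special Lagrangian sheet, unlike a complex curve, can dissolve into a positive current. In particular, the analogue of Siu's theorem fails: any compact subset of a special Lagrangian submanifold is the set of points of positive density of a closed special Lagrangian current. Both results are false when $n=2$, and the first is false if the weights are required to be integers.
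\end{abstract}

\section{Introduction and Statement of Results}

Let $M$ be a compact, connected Calabi-Yau manifold of complex dimension $n$, with K\"ahler form $\omega$, complex structure $J$ and parallel holomorphic volume form $\Omega$. Harvey and Lawson \cite{hl82} proved that $\Re\, \Omega$, suitably normalized, is a calibration. The submanifolds it calibrates are called \emph{special Lagrangian}. Up to orientation, they are the $n$-dimensional solutions of
\begin{equation} \label{eqn:slag}
    \omega \big|_{L} = 0 \, , \qquad \Im\, \Omega \big|_{L} = 0 \, .
\end{equation}
Since they minimize volume, it is natural to ask which closed $(n-1)$-dimensional submanifolds $\Gamma$ occur as their boundaries. Clearly $\Gamma$ must be \emph{isotropic}, that is, $\omega|_{\Gamma} = 0$. Locally, and in the analytic category, nothing else is needed.

\begin{nonumthm}[Harvey and Lawson, 1982]
A real analytic, isotropic submanifold of dimension $n-1$ is contained in a unique germ of special Lagrangian submanifold.
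\end{nonumthm}

This theorem also shows why the Plateau problem is overdetermined. The system \eqref{eqn:slag} reduces to one elliptic equation of second order for a potential, and $\Gamma$ prescribes both the Dirichlet and the Neumann data. Well-posed problems have therefore been obtained by letting the boundary move. Butscher \cite{butscher} confined it to a symplectic submanifold of codimension two, called a scaffold, and extended McLean's deformation theory \cite{mclean} to that setting. Caffarelli, Nirenberg and Spruck \cite{cns} and Brendle and Warren \cite{bw} solved boundary value problems for graphs over convex domains, and Dimler and Gaia \cite{dg} have recently constructed examples with boundary that have prescribed conical singularities. Schoen and Wolfson \cite{sw} took another route, minimizing area among Lagrangian surfaces, but their minimizers need not satisfy \eqref{eqn:slag}.

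The problem with a fixed boundary has remained much less well understood than its complex counterpart, where the boundaries of subvarieties of $\C^n$ have been characterized \cite{hl75}. Fu \cite{fu} showed that the moment conditions satisfied by special Lagrangian boundaries are not sufficient. Harvey and Lawson \cite{hl09} later characterized the boundaries of \emph{positive currents} for a general calibration, by means of an infinite family of inequalities dual to the existence problem. That criterion does not reveal which submanifolds $\Gamma$ satisfy it. The purpose of this paper is to determine them, in the following class of currents from \cite{hl82}.

\begin{defn} \label{defn:current}
For $p \in M$, let $\cone_p \subset \Lambda_n T_p M$ be the convex cone generated by the unit $n$-vectors of the special Lagrangian planes. A \emph{special Lagrangian current} is an $n$-dimensional current $T$ of finite mass, with real coefficients, whose orienting $n$-vector lies in $\cone$ almost everywhere.
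\end{defn}

\noindent \textsc{Remarks:} An equivalent condition is $\mass(T) = T(\Re\, \Omega)$, so $T$ has least mass among the homologous currents with the same boundary. When $n=2$, a hyperk\"ahler rotation turns these into the positive $(1,1)$-currents. Such currents are rigid, because of the theorem of Siu \cite{siu}: for a closed positive current and $c>0$, the set where the density is at least $c$ is a complex subvariety. A sheet that starts at $\Gamma$ must then be continued analytically, and passing from submanifolds to currents does not help. \medskip

In higher dimensions the situation is the opposite one.

\begin{mainthm}[Plateau Theorem]
Let $M$ be a compact Calabi-Yau manifold of complex dimension $n \geq 3$, and let $\Gamma \subset M$ be a smooth, closed, oriented submanifold of dimension $n-1$. Then $\Gamma$ is the boundary of a special Lagrangian current if and only if $\Gamma$ is isotropic and $[\Gamma] = 0$ in $H_{n-1}(M;\R)$. In that case there is a rectifiable solution of the form
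\[
    T = \sum_{j=1}^{\infty} t_j \, [D_j] \, , \qquad \sum_{j=1}^{\infty} \int_{D_j} t_j < \infty \, ,
\]
where the $D_j$ are smooth, embedded special Lagrangian discs and $0 \leq t_j \in C_c^{\infty}(D_j)$.
\end{mainthm}

No analyticity is required of $\Gamma$, and the theorem applies to every phase, since $\Omega$ may be replaced by $\me^{\mi\theta}\Omega$. The construction also shows how completely Siu's theorem fails. Let $\Theta(T,p)$ denote the $n$-dimensional density of the mass of $T$ at $p$.

\begin{nonumthm}[Density Theorem]
Let $n \geq 3$, let $L \subset M$ be an embedded special Lagrangian submanifold, not necessarily closed, and let $K \subset L$ be any compact set. Then there is a special Lagrangian current $T$ in $M$ with $\partial T = 0$ such that $\Theta(T,p) = 1$ for $p \in K$ and $\Theta(T,p) = 0$ for $p \notin K$.
\end{nonumthm}

Thus a calibrated sheet can come to an end without having a boundary. Taking $M$ to be a large flat torus, one obtains calibrated currents without boundary in a ball of $\C^3$ whose set of positive density is a Cantor set of any dimension up to three.

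\medskip \noindent \textsc{Remark:} The weights in the Main Theorem are real, and this cannot be improved. The corollary below says what survives for integral currents. The theorem also says nothing about compactly supported solutions in $\C^n$, since the currents constructed here have support equal to all of $M$. That case is not settled here.

\begin{maincor}[Integer Multiplicities]
Let $M$ be as in the Main Theorem.
\begin{enumerate}
    \item There is a real analytic, isotropic, null-homologous sphere $\Gamma \subset M$, no positive multiple of which bounds an integral special Lagrangian current.
    \item For every isotropic, null-homologous $\Gamma$ there is a constant $C$ with the following property. Given $\varepsilon > 0$, there are an integer $k \geq 1$ and a homologically area-minimizing integral current $T_k$ with
    \[
        \partial T_k = k [\Gamma] \, , \qquad \mass(T_k) \leq C k \, , \qquad \mass(T_k) - T_k(\Re\,\Omega) \leq \varepsilon k \, .
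    \]
\end{enumerate}
\end{maincor}

The key to these results is a closed, strictly positive current that blows up along $\R^n \subset \C^n$ like $\dist^{-\gamma}$, with $\gamma > n-2$. Its existence reflects a classical fact about harmonic functions $u$. The function $|\nabla u|^p$ is subharmonic for $p \geq (n-2)/(n-1)$ by a theorem of Stein and Weiss \cite{steinweiss}, but $\log |\nabla u|$ need not be subharmonic once $n \geq 3$. Wolff \cite{wolff} and Bourgain and Wolff \cite{bourgainwolff} used this failure to disprove unique continuation from boundary sets of positive measure. Their examples suggested the mechanism used here, although their construction plays no part in the proofs.

Section \ref{sect:formulating} rewrites the Plateau problem as a linear equation with a convex constraint, solves the equation, and constructs the singular current. Section \ref{sect:proof} proves the Main Theorem, first with a diffuse solution and then with a rectifiable one. The Density Theorem and the corollary are proved in Section \ref{sect:cor}, where the case $n=2$ is also discussed.

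\section{Formulating the Boundary Value Problem} \label{sect:formulating}

\subsection{Introduction}

Assume from now on that $n \geq 3$. Let $\V_p$ be the linear span of $\cone_p$. Integrable sections of $\V$ are regarded as currents, and $S \geq S'$ means that $S - S'$ takes values in $\cone$. The problem is to solve
\[
    \partial T = [\Gamma] \, , \qquad T \geq 0 \, .
\]
The notation $f \lesssim g$ means $f \leq C g$, with a constant that does not depend on the point or on the small parameters in use.

Some linear algebra is needed first. Write points of $\C^n$ as $x + \mi \xi$, and put $\Pi_0 = e_1 \wedge \cdots \wedge e_n$. An $n$-vector is said to have \emph{degree} $k$ if each of its terms contains exactly $k$ of the vectors $\mi e_j$. The graph of a real matrix $A$ has the $n$-vector
\[
    \Pi(A) = \bigwedge_{j} \Big( e_j + \sum_l A_{jl} \, \mi e_l \Big) = \Pi_0 + A^{(1)} + \cdots + A^{(n)} \, ,
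\]
where $A^{(k)}$ has degree $k$ and its coefficients are the $k \times k$ minors of $A$. If $A$ is symmetric and trace-free, then
\begin{equation} \label{eqn:rotate}
    \me^{\mi A} \Pi_0 = \det(\cos A) \, \Pi(\tan A) \qquad (|A| \leq 1)
\end{equation}
is special Lagrangian. Let $\Pm$ be the space of \emph{primitive} $n$-vectors, those whose contraction with $\omega$ vanishes. Let $\Xi$ be the average of the $SU(n)$-orbit of $\Pi_0$.

\begin{lemma} \label{lemma:cone}
\begin{enumerate}
    \item $\V = \{ V \in \Pm : \langle V, \Im\,\Omega \rangle = 0 \}$, and $\Xi$ is an interior point of $\cone$ in $\V$. Hence $V \geq -C|V|\, \Xi$ for every $V \in \V$.
    \item $\Pm = \bigoplus_k \Pm_k$, where $\Pm_k$ is spanned by the $A^{(k)}$ with $A$ symmetric.
    \item If $\mu > 0$ and $F$ is symmetric and trace-free, then
    \[
        \mu \Pi_0 + F^{(1)} \geq - C \, \frac{|F|^2}{\mu} \, \Xi \, .
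    \]
\end{enumerate}
\end{lemma}

\begin{proof}
The primitive summands of type $(p, n-p)$ in $\Pm \otimes \C$ are irreducible and pairwise inequivalent under $U(n)$. They remain so under $SU(n)$, except that those with $p=0$ and $p=n$ both become trivial. The vector $\Pi_0$ has a non-zero component in each summand. Thus the Lagrangian planes span $\Pm$, and the special Lagrangian planes span a hyperplane of $\Pm$, which must be the kernel of $\Im\,\Omega$. A non-zero linear function on $\V$ that is non-negative on the orbit of $\Pi_0$ has positive average, so $\Xi$ is interior. This proves (1).

Graphs of symmetric matrices are dense among Lagrangian planes, and replacing $A$ by $tA$ separates the degrees. This proves (2).

For (3), note that $F^{(1)} \in \V$, by differentiating \eqref{eqn:rotate}. If $|F| \leq \mu$, then $\mu \Pi_0 + F^{(1)}$ differs from $\mu\, \me^{\mi F/\mu} \Pi_0$ by an element of $\V$ of size $O(|F|^2/\mu)$, and (1) applies. If $|F| \geq \mu$, apply (1) to $F^{(1)}$.
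\end{proof}

The vector $\Xi$ is $SU(n)$-invariant. It therefore defines a parallel field on $M$, which is a special Lagrangian current with $\partial \Xi = 0$. Any bounded error can be absorbed by adding a large multiple of $\Xi$, so only the singular part of a solution needs attention.

\subsection{Solving the Linear Equation}

\begin{prop} \label{prop:green}
There is a classical pseudodifferential operator $\G$ of order $-1$ on $M$ with the following property. If $R$ is an $(n-1)$-dimensional boundary whose contraction with $\omega$ vanishes, then $\G R$ takes values in $\V$ and $\partial \G R = R$.
\end{prop}

\begin{proof}
Identify multivectors with forms by the metric. Then $\partial$ becomes $\dif^{\ast}$, and contraction with $\omega$ becomes the Lefschetz operator $\Lambda$, which commutes with $\dif^{\ast}$. Let $G$ be the Green's operator of the Hodge Laplacian.

The current $T_1 = \dif G R$ satisfies $\dif^{\ast} T_1 = R$. Moreover, $\Lambda T_1$ is coclosed because $\Lambda R = 0$, and it is orthogonal to each harmonic form $\phi$ because $\omega \wedge \phi$ is harmonic. Hence $\Lambda T_1 = \dif^{\ast} \dif G \Lambda T_1$. Since $\Lambda$ is an isomorphism from $(n+1)$-forms to $(n-1)$-forms, one can put
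\[
    T_2 = T_1 - \dif^{\ast} \Lambda^{-1} \dif G \Lambda T_1 \, .
\]
Then $\dif^{\ast} T_2 = R$ and $\Lambda T_2 = 0$.

It remains to remove $\langle T_2, \Im\,\Omega \rangle$. For a function $u$, let
\[
    Q(u) = \star \, \mathcal{L}_{J \nabla u} (\star \, \Re\,\Omega) \, .
\]
This form is coclosed, and it is primitive because $J \nabla u$ preserves $\omega$. The $(n,0)$-part of $\mathcal{L}_{J\nabla u} \Omega$ is $\frac{\mi}{2} (\Delta u) \Omega$, and $\star\, \Omega$ is a constant multiple of $\Omega$. So $\langle Q(u), \Im\,\Omega \rangle$ is a non-zero constant times $\Delta u$. Subtract from $T_2$ a constant multiple of $\Im\,\Omega$ to make the mean of $\langle T_2, \Im\,\Omega \rangle$ vanish, and then subtract the $Q(u)$ obtained by solving a Poisson equation. The result is $\G R$. Every term has order at most $-1$ in $R$.
\end{proof}

In particular, the kernel of $\G$ is smooth off the diagonal and is bounded by $C \dist^{1-2n}$.

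\subsection{Constructing a Singular Positive Current}

Put $\rho = |\xi|$ and $\nu = \xi/\rho$. The group $O(n)$ acts on $n$-vectors by its usual action multiplied by the determinant, and this action preserves $\cone$ and the degree. An $n$-vector of degree two can be identified equivariantly with an endomorphism of $\Lambda^2 \R^n$, so that $A^{(2)}$ corresponds to $\Lambda^2 A$.

An $O(n)$-equivariant field of degree two that depends only on $\xi$ acts by a scalar $k_1(\rho)$ on $\nu \wedge \nu^{\perp}$ and by a scalar $k_2(\rho)$ on $\Lambda^2 \nu^{\perp}$. It takes values in $\V$, being a combination of $I^{(2)}$ and $(I - \nu \otimes \nu)^{(2)}$. Its components are
\[
    W_{ij}^{lm} = k_2 (\delta_{il}\delta_{jm} - \delta_{im}\delta_{jl}) + (k_1 - k_2) (\nu_i \nu_l \delta_{jm} + \nu_j \nu_m \delta_{il} - \nu_i \nu_m \delta_{jl} - \nu_j \nu_l \delta_{im}) \, .
\]
Differentiation gives
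\[
    \sum_l \frac{\partial W_{ij}^{lm}}{\partial \xi_l} = \Big( k_1' + \frac{n-2}{\rho} (k_1 - k_2) \Big) (\nu_i \delta_{jm} - \nu_j \delta_{im}) \, ,
\]
so the field has no boundary in $\{\rho > 0\}$ exactly when
\begin{equation} \label{eqn:ode}
    \rho \, k_1' + (n-2)(k_1 - k_2) = 0 \, .
\end{equation}
A field of degree zero that depends only on $\xi$ never has a boundary.

\begin{prop} \label{prop:model}
There are an exponent $\gamma \in (n-2, n-1)$ and an $O(n)$-equivariant field $N(\xi)$ on $\C^n$, homogeneous of order $-\gamma$ and with components of degrees zero and two only, such that $\partial N = 0$ and $N \geq c_0 \, \rho^{-\gamma} \, \Xi$ for some $c_0 > 0$.
\end{prop}

\begin{proof}
Let $\pr$ be the projection of $\Pm$ onto $\Pm_{\geq 3}$. The first step is to show that $\pr(\cone) = \Pm_{\geq 3}$.

Otherwise some non-zero linear function $\psi$ on $\Pm_{\geq 3}$ is non-negative on the convex cone $\pr(\cone)$. Let $\psi_k$, with $k \geq 3$, be its lowest non-zero component. Applying $\psi$ to $\me^{\mi \varepsilon A} \Pi_0$ and letting $\varepsilon \to 0$ shows that $\psi_k(A^{(k)}) \geq 0$ for every trace-free symmetric $A$. Choose $A$ to have eigenvalues $a_1, \dots, a_k$ on a $k$-dimensional subspace $E$ and to vanish on $E^{\perp}$. Then $A^{(k)} = a_1 \cdots a_k \, P_E^{(k)}$, where $P_E$ is the orthogonal projection onto $E$. Since $k \geq 3$, the product $a_1 \cdots a_k$ takes both signs on the hyperplane $\sum a_j = 0$. Hence $\psi_k (P_E^{(k)}) = 0$ for all $E$. Diagonalization shows that the $P_E^{(k)}$ span $\Pm_k$, so $\psi_k = 0$, which is a contradiction.

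By choosing preimages of a basis and of its negative, one sees that each $v \in \Pm_{\geq 3}$ is the projection of an element of $\cone$ of norm at most $C|v|$.

Now let $A = \mathrm{diag}(n-1, -1, \dots, -1)$, and consider the interior point
\[
    \tfrac12 \big( \me^{\mi \varepsilon A} \Pi_0 + \me^{-\mi \varepsilon A} \Pi_0 \big) + \varepsilon^4 \, \Xi
\]
of $\cone$. By \eqref{eqn:rotate}, its component of degree two is $\varepsilon^2 A^{(2)} + O(\varepsilon^4)$, and its projection to $\Pm_{\geq 3}$ is $O(\varepsilon^4)$. Cancel that projection by adding an element of $\cone$ of size $O(\varepsilon^4)$. Then average over the stabilizer $O(n-1)$ of $e_1$ and over complex conjugation, which preserves $\cone$ and acts by $(-1)^k$ in degree $k$. The result is an $O(n-1)$-invariant interior point of $\cone$ with components of degrees zero and two only, for which
\[
    k_1 = -(n-1) \varepsilon^2 + O(\varepsilon^4) \, , \qquad k_2 = \varepsilon^2 + O(\varepsilon^4) \, .
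\]
Extend it equivariantly over the unit sphere, and then homogeneously with order $-\gamma$. Equation \eqref{eqn:ode} holds if
\[
    \gamma = (n-2) \Big( 1 - \frac{k_2}{k_1} \Big) = \frac{n(n-2)}{n-1} + O(\varepsilon^2) \, .
\]
This number lies in $(n-2,n-1)$ for small $\varepsilon$, because $n \geq 3$. Finally, $N$ is locally in $W^{1,1}$ since $\gamma < n-1$, so it has no boundary on $\{\rho = 0\}$ either.
\end{proof}

Fix $N$ and $\gamma$, and write
\[
    \gamma = n - 2 + 2a \, , \qquad 0 < a < \tfrac12 \, .
\]
A truncated version $N^{\circ}$ will also be needed. To obtain it, multiply the degree zero component and the function $k_1$ by a radial cut-off function, and define $k_2$ by \eqref{eqn:ode}. Then $N^{\circ}$ takes values in $\V$, has no boundary, equals $N$ for $\rho \leq 1$, and vanishes for $\rho \geq 2$.

\subsection{Currents Near a Lagrangian Submanifold} \label{sect:tube}

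Let $L$ be an oriented, embedded Lagrangian submanifold with $\Omega|_L = \me^{\mi \vartheta} \vol_L$, where $\vartheta$ is small. Only a relatively compact part of $L$ will be used. Identify a tube $U$ around this part with $\{ (x,\xi) : \xi \in T_x L, \ \rho = |\xi| < r_0 \}$ by means of $\exp_x(J\xi)$. Fix a cut-off function $\chi_1(\rho)$ that equals one for $\rho \leq r_0/4$ and vanishes for $\rho \geq r_0/2$.

The Levi-Civita connection of $L$ identifies the tangent space at $(x,\xi)$ with $T_x L \otimes \C$, with the horizontal space as its real part. The equivariant constructions above then make sense fibre by fibre. Fields on $U$ are turned into currents by the product measure $\dif x \, \dif \xi$. If $D$ denotes the horizontal covariant derivative and $\partial_{\xi}$ the vertical derivative, then
\begin{equation} \label{eqn:bdry}
    \partial S = - \sum_j \dif x_j \elbow D_j S - \sum_l \dif \xi_l \elbow \partial_{\xi_l} S + O(\rho |S|)
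\end{equation}
in an orthonormal frame. The last term is algebraic and comes from the curvature of $L$.

The cone in $T_x L \otimes \C$ is not exactly the cone of $M$. To correct this, rotate by $\me^{-\mi \vartheta/n}$ and then parallel transport along the normal geodesic. This gives a smooth bundle map $\Phi$ on $n$-vectors that carries the first cone onto the second. Multiply $\Phi$ by a positive function so that $\Phi \Pi_0 = \Pi(B)$ for a matrix field $B$. Put
\[
    r = \rho + |\vartheta| + |\nabla \vartheta| + |\nabla^2 \vartheta| \, .
\]
Since $\Phi$ is the identity where $\rho = \vartheta = 0$, the fields $\Phi - I$ and $B$, and their first two horizontal derivatives, are $O(r)$. Extend $B$ to the whole fibre with bounded support.

The following kernel, known in general relativity from the work of Bowen and York \cite{by}, inverts the divergence on trace-free symmetric matrices. For $v \in \R^n$, let
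\[
    \K(\xi) v = c_n \, \rho^{1-n} \Big( v \otimes \nu + \nu \otimes v - (v \cdot \nu) \big( I - (n-2) \, \nu \otimes \nu \big) \Big) \, .
\]
This matrix is symmetric and trace-free, and it is divergence-free for $\rho>0$. Its flux through the unit sphere is $c_n \frac{2n-2}{n} |S^{n-1}| \, v$. Choose $c_n$ so that $\dv (\K v) = v \, \delta_0$.

Given a density $m(x,\xi)$, define
\begin{equation} \label{eqn:sheet}
    e_j = D_j m + \sum_l \partial_{\xi_l} (m B_{jl}) \, , \qquad F = - \K \ast e \, , \qquad \Sigma(m) = \Phi \big( m \Pi_0 + F^{(1)} \big) \, ,
\end{equation}
where the convolution is taken in each fibre. The field $\Sigma(m)$ takes values in $\V$. If $\int m \, \dif \xi$ is constant in $x$, then $e$ has mean zero in each fibre.

\begin{lemma} \label{lemma:error}
In $U$, one has
\[
    |\partial \Sigma(m)| \lesssim r|m| + r |Dm| + r^2 |\partial_{\xi} m| + |F| + |DF| + r |\partial_{\xi} F| \, .
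\]
If $W$ is a field for which the second sum in \eqref{eqn:bdry} vanishes, then
\[
    |\partial (\Phi W)| \lesssim |W| + |DW| + r |\partial_{\xi} W| \, .
\]
\end{lemma}

\begin{proof}
Write $\Sigma(m) = m \Pi_0 + m B^{(1)} + F^{(1)} + \sum_{k \geq 2} m B^{(k)} + (\Phi - I) F^{(1)}$ and apply \eqref{eqn:bdry}. The horizontal derivative of the first term and the vertical derivatives of the next two add up to
\[
    - \sum_j \Big( e_j + \sum_l \partial_{\xi_l} F_{jl} \Big) \, \dif x_j \elbow \Pi_0 = 0 \, .
\]
The first term has no vertical contribution. All the other terms are bounded as stated, because $B$, $DB$ and $\Phi - I$ are $O(r)$. The second estimate follows in the same way from $\Phi W = W + (\Phi - I) W$.
\end{proof}

When $L$ is special Lagrangian, $m$ may include a term $t(x) \delta_0(\xi)$, which represents the current $t[L]$. The cancellation above holds for distributions, so this term leaves no singular boundary on $L$.

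Two elementary facts will be used to estimate $\G R$ when $R$ is supported in $\{\rho \leq r_0/2\}$. First, integrating the kernel bound $\dist^{1-2n}$ over $x' \in L$ gives $C|\xi - \xi'|^{1-n}$, in local orthonormal trivializations. Second,
\begin{equation} \label{eqn:riesz}
    \int_{\R^n} |\xi - \xi'|^{1-n} (w + |\xi'|)^{-s} \, \dif \xi' \lesssim (w + |\xi|)^{1-s} \qquad (1<s<n, \ w \geq 0) \, .
\end{equation}
Outside $U$, one simply has $|\G R| \lesssim \| R \|_{L^1}$.

\section{Proof of the Main Theorem} \label{sect:proof}

\subsection{Spreading a Sheet}

The next proposition replaces an open piece of a Lagrangian submanifold by a diffuse special Lagrangian current that has the same boundary.

\begin{prop} \label{prop:spread}
Let $L$ be an oriented, embedded Lagrangian submanifold, and let $O \subset L$ be an open set whose frontier $Z$ in $L$ is compact. Suppose that the phase $\vartheta$ vanishes to infinite order along $Z$. Let $\Gamma_O$ be the boundary of $[O]$ taken in $L$, which is a cycle supported in $Z$, and suppose that it is null-homologous in $M$.

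Then there is an integrable field $S \geq \Xi$, continuous on $M \setminus Z$, with $\partial S = \Gamma_O$. For $p \in Z$, the mass of $S$ in the ball $B_t(p)$ is $\vol (O \cap B_t(p)) + o(t^n)$.
\end{prop}

\begin{proof}
Shrink $L$ to a neighbourhood of $Z$ on which $\vartheta$ is small, and choose $\chi \in C_c^{\infty}(L)$ with $0 \leq \chi \leq 1$ and $\chi = 1$ near $Z$. Let $\delta \leq 1$ be a regularized distance to $Z$ on $O$, so that $\delta$ is comparable to $\dist(\cdot,Z)$ and $|\nabla^j \delta| \lesssim \delta^{1-j}$ \cite[Chapter VI]{stein}. Fix integers $b$ and $q$ with
\[
    b \geq 2n \, , \qquad (b-1) a \geq n \, , \qquad q a \geq b + 3 \, .
\]
Over $O$, put
\[
    w = \delta^{q} \, , \qquad \sigma = w + \rho \, , \qquad \beta = \delta^{b} \sigma^{-\gamma} \, .
\]
Set $\beta = 0$ away from the part of $U$ lying over $O$. The hypothesis on $\vartheta$ gives $r \lesssim \sigma$.

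\smallskip \noindent \textsc{Step 1: The approximate solution.} Let
\[
    m = c \, w^{a} (w^2 + \rho^2)^{-(n+a)/2} \, ,
\]
where the constant $c$ makes $\int m \, \dif \xi = 1$. The vector $e$ of \eqref{eqn:sheet} has mean zero in each fibre, and for $j + l \leq 1$ it satisfies
\[
    |D^j \partial_{\xi}^l e| \lesssim \delta^{-1-j} w^{a} \sigma^{-n-a-l} \, .
\]
It follows that
\begin{equation} \label{eqn:Fbound}
    |D^j \partial_{\xi}^l F| \lesssim \delta^{-1-j} w^{a} \sigma^{1-n-a-l} \qquad (j + l \leq 1) \, .
\end{equation}
For $\rho \leq 2w$ this is immediate. For $\rho \geq 2w$, subtract $\K(\xi) \int e = 0$ from the convolution and split the integral into the regions $|\xi'| \leq \rho/2$, $|\xi - \xi'| \leq \rho/2$ and their complement. Use the mean value theorem and $a<1$ in the first region, and place any derivative on $e$ in the second. The operator $D$ commutes with the convolution because $\K$ is equivariant.

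Let $N_w$ be the convolution of $N$, in each fibre, with a smooth radial probability density of radius $w$. It has no vertical boundary, and
\[
    N_w \geq c_1 \sigma^{-\gamma} \, \Xi \, , \qquad |D^j \partial_{\xi}^l N_w| \lesssim \delta^{-j} \sigma^{-\gamma - l} \quad (j + l \leq 1)
\]
for some $c_1>0$. Define
\[
    S_0 = \chi \chi_1 \big( \Sigma(m) + \delta^{b} \, \Phi N_w \big)
\]
over $O$, and extend it by zero. This field is integrable, and continuous on $M \setminus Z$. By \eqref{eqn:Fbound},
\[
    |F|^2 / m \lesssim \delta^{qa - 2} \sigma^{a - \gamma} \lesssim \delta \beta \, .
\]
The function $\beta$ is bounded wherever $\delta$ is bounded below, and wherever $\chi \chi_1 \neq 1$. Hence Lemma \ref{lemma:cone} gives constants $c_2 > 0$ and $C$ with
\begin{equation} \label{eqn:margin}
    S_0 \geq (c_2 \beta - C) \, \Xi \, .
\end{equation}

\smallskip \noindent \textsc{Step 2: Its boundary.} Let $R$ be the boundary of $S_0$ computed pointwise over $O$, and extended by zero. Put $s = n - 1 + a$, so that $\gamma < s < n$. The derivatives of the cut-off functions contribute bounded terms, so Lemma \ref{lemma:error} gives
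\begin{equation} \label{eqn:Rbound}
    |R| \lesssim \delta^{qa - 2} \sigma^{-s} + \delta^{b-1} \sigma^{-\gamma} + 1 \lesssim \delta^{b-1} \sigma^{-s} + 1 \, .
\end{equation}
In particular, $R$ is integrable.

The claim is that $\partial S_0 = \Gamma_O + R$. Let $\psi_{\varepsilon} = \psi(\delta/\varepsilon)$, where $\psi$ vanishes on $[0,1]$ and equals one on $[2,\infty)$. For a smooth $(n-1)$-form $\phi$,
\[
    S_0(\dif \phi) = R(\phi) - \lim_{\varepsilon \to 0} S_0 (\dif \psi_{\varepsilon} \wedge \phi) \, , \qquad \Gamma_O(\phi) = - \lim_{\varepsilon \to 0} \int_O \dif \psi_{\varepsilon} \wedge \phi \, .
\]
In each fibre,
\[
    \int_{\rho < r_0} \big( \sigma m + |F| + \delta^b |N_w| \big) \, \dif \xi + \int_{\rho > r_0/4} m \, \dif \xi \lesssim \delta^{qa - 1} + \delta^b \lesssim \delta^b \, .
\]
So the two expressions under the limits differ by $O(\varepsilon^{b-1})$, which proves the claim.

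\smallskip \noindent \textsc{Step 3: The correction.} The current $R = \partial S_0 - \Gamma_O$ is a boundary, and its contraction with $\omega$ vanishes. Thus Proposition \ref{prop:green} applies to it.

To estimate $\G R$ at $z = (x,\xi)$, consider first the points $z' = (x', \xi')$ whose distance from $z$ is at most a small constant times $\dist(x,Z)$. These contribute only if $x \in O$. In that case $\delta$ and $w$ are comparable at $x$ and $x'$, and by \eqref{eqn:riesz} the contribution is $O(\delta^{b-1} \sigma^{1-s} + 1)$. At all other points $\delta(x') \lesssim \dist(z,z')$. Since $b \geq 2n$, the product $\dist(z,z')^{1-2n} \delta(x')^{b-1}$ is then bounded, and these points contribute $O(1)$. Therefore
\[
    |\G R| \lesssim \delta^{b-1} \sigma^{1-s} + 1 = \beta \, \sigma^{a} / \delta + 1
\]
over $O$, and $\G R$ is bounded elsewhere.

Let $\varepsilon > 0$. Where $\sigma^a \leq \varepsilon \delta$, the first term is at most $\varepsilon \beta$. Where $\sigma^a > \varepsilon \delta$, it is at most $\varepsilon^{1-b} \sigma^{a(b-1) + 1 - s}$, which is bounded. Consequently $|\G R| \leq C \varepsilon \beta + C_{\varepsilon}$. Taking $\varepsilon$ small and using \eqref{eqn:margin}, one finds that
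\[
    S = S_0 - \G R + C \, \Xi
\]
satisfies $S \geq \Xi$ for large $C$. It has boundary $\Gamma_O$. It is continuous off $Z$ because $R$ is locally bounded there.

\smallskip \noindent \textsc{Step 4: The mass.} Near $p \in Z$, the field $S$ differs from $m \, \Phi \Pi_0$ by $O(|F| + \beta + 1)$. The integral of this difference over $B_t(p)$ is $o(t^n)$, by the fibre estimate of Step 2. Over $O \cap B_t(p)$ one has $w \lesssim t^q$, so all but $o(1)$ of the mass of $m$ in each fibre lies at distance $o(t)$ from $L$. The last assertion follows.
\end{proof}

\subsection{Condensing onto Discs}

The diffuse current will now be replaced by a sum of discs. This requires a supply of special Lagrangian foliations.

Given a special Lagrangian plane at $p$, choose Darboux coordinates in which the structure is standard at $p$ and the plane is $\R^n$. After rescaling by a large factor, the condition for the graph of $\dif u$ over the unit ball to be special Lagrangian is a small perturbation of $\Im \det (I + \mi \nabla^2 u) = 0$. The linearization of the latter at a linear function is the Laplacian. The Implicit Function Theorem therefore solves the Dirichlet problem for small boundary values, and the solution depends smoothly on them. The linear boundary values $\eta \cdot x$ give a smooth foliation of a neighbourhood of $p$ by special Lagrangian discs $\{\eta = \mathrm{const}\}$, with tangent planes as close to the given plane as desired.

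\begin{prop} \label{prop:condense}
Let $\Pi$ be the unit tangent field of such a foliation, let $f \geq 0$ be a smooth function with compact support in its domain, and let $\varepsilon > 0$. Then there are a finite sum $P = \sum t_g [D_g]$, with $D_g$ leaves and $0 \leq t_g \in C_c^{\infty}(D_g)$, and an integrable section $Y$ of $\V$, continuous off the closures of the $D_g$, such that
\[
    \partial (P + Y) = \partial (f \Pi) \, , \qquad Y \geq - \varepsilon \, \Xi \, , \qquad \| Y \|_{L^1} \leq \varepsilon \, , \qquad \mass(P) \leq \int_M f + \varepsilon \, .
\]
\end{prop}

\begin{proof}
Let $h > 0$ be small and put $\tau = h^{1/2}$. Choose $0 \leq \varphi \in C_c^{\infty}(\R^n)$ whose translates by $\Z^n$ sum to one. For $g \in \Z^n$, let
\[
    D_g = \{ \eta = hg \} \, , \qquad f_g = f \, \varphi(\eta/h - g) \, ,
\]
and discard the indices for which $f_g = 0$. The constructions of Section \ref{sect:tube} apply to each $D_g$, with $r = \rho$ and with uniform constants. Let $\rho_g$ be the distance to $D_g$. The leaves form an $n$-dimensional lattice of spacing comparable to $h$, so
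\begin{equation} \label{eqn:sums}
    \sum_g \Big( 1 + \frac{\rho_g}{h} \Big)^{-n} \lesssim \log \frac{1}{h} \, , \qquad \sum_g h^n (h + \rho_g)^{1-n} \lesssim 1 \, .
\end{equation}

\smallskip \noindent \textsc{Step 1: One leaf.} Fix $g$. The function $f_g$ is supported where $\rho \lesssim h$. Since $\eta$ is constant on $D_g$, the horizontal derivatives of $\eta$ are $O(\rho)$, and thus $|D^j \partial_{\xi}^l f_g| \lesssim h^{-l}$. Hence
\[
    t(x) = \int f_g \, \dif \xi \geq 0
\]
satisfies $|D^j t| \lesssim h^n$. A non-negative, compactly supported function with second derivatives $O(h^n)$ satisfies
\begin{equation} \label{eqn:glaeser}
    |Dt|^2 + t^2 \lesssim h^n \, t \, .
\end{equation}

Let $\mu$ be a radial probability density on $\R^n$, smooth away from the origin, supported in $\{\rho \leq 2\}$, and equal to a positive constant times $\rho^{2a - n}$ for $\rho \leq 1$. Put $\mu_h(\xi) = h^{-n} \mu(\xi/h)$, and
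\[
    m^{+} = t \, \big( (1-\tau) \delta_0 + \tau \mu_h \big) \, , \qquad m = m^{+} - f_g \, .
\]
Let $F$, $F^{+}$ and $F^{-}$ be the matrix fields that \eqref{eqn:sheet} associates with $m$, $m^{+}$ and $f_g$, so that $F = F^{+} - F^{-}$. Directly from the definition,
\begin{equation} \label{eqn:Fpm}
    |F^{+}| \lesssim (|Dt| + t) \, \rho^{1-n} \, , \qquad |F^{-}| \lesssim h \, .
\end{equation}
The density $m$ has integral zero in each fibre and is supported where $\rho \lesssim h$. This gains a factor $h/\rho$ at large distances, so that
\begin{equation} \label{eqn:Fleaf}
    |F| + |DF| + \rho \, |\partial_{\xi} F| \lesssim h \, (\rho/h)^{1-n} (1 + \rho/h)^{-1} \, .
\end{equation}

Choose a cut-off function $\zeta$ on $D_g$, with bounds independent of $g$ and $h$, which equals one within a fixed distance of the support of $t$. Let $b = 2n$, and define
\[
    Y_g = \chi_1 \, \Phi \Big( \tau t \mu_h \Pi_0 + F^{(1)} + \tau \zeta^{b} N^{\circ}(\xi/h) \Big) \, .
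\]
Put $\beta_g = \tau \zeta^b (\rho/h)^{-\gamma}$ where $\rho \leq h$, and $\beta_g = 0$ elsewhere. Where $t = 0$, the field $F^{+}$ vanishes. Where $t > 0$ and $\rho \leq h$, inequalities \eqref{eqn:glaeser} and \eqref{eqn:Fpm} give
\[
    \frac{|F^{+}|^2}{\tau t \mu_h} \lesssim \frac{h^n \rho^{2-2n}}{\tau h^{-2a} \rho^{2a-n}} = \frac{h^2}{\tau} \Big( \frac{\rho}{h} \Big)^{-\gamma} = h \, \beta_g \, .
\]
By Lemma \ref{lemma:cone} and \eqref{eqn:Fleaf}, there is $c_3 > 0$ such that, for small $h$,
\begin{equation} \label{eqn:Ymargin}
    Y_g \geq \Big( c_3 \beta_g - C \tau \, \mathbf{1}_{\{\rho \leq 2h\}} - C h \, (1 + \rho/h)^{-n} \Big) \, \Xi \, .
\end{equation}

\smallskip \noindent \textsc{Step 2: The correction for one leaf.} Put $t_g = (1-\tau) t$, and let
\[
    R_g = \partial \big( t_g [D_g] + Y_g - f_g \, \Phi \Pi_0 \big) = \partial \Big( \chi_1 \Sigma(m) + \tau \zeta^b \, \Phi N^{\circ}(\xi/h) \Big) \, .
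\]
By Lemma \ref{lemma:error}, the boundaries of the two terms on the right are integrable fields $R'$ and $R''$. The field $R'$ lies over the support of $t$ and is bounded by a constant times the right side of \eqref{eqn:Fleaf}. The field $R''$ is supported in $\{\rho \leq 2h\}$ and satisfies $|R''| \lesssim \tau \zeta^{b-1} (\rho/h)^{-\gamma}$. In particular,
\[
    \|R'\|_{L^1} \lesssim h^{n+1} \log (1/h) \lesssim \tau h^n \, , \qquad \|R''\|_{L^1} \lesssim \tau h^n \, .
\]

Integrate these bounds against the kernel of $\G$. Where $\rho \geq h$, the result is $O(\tau h^n \rho^{1-n})$. Now let $\rho \leq h$. By \eqref{eqn:riesz}, the contribution of $R'$ is
\[
    O \big( h^2 (\rho/h)^{2-n} \big) = O(h^{3/2} \beta_g)
\]
where $\zeta = 1$, since $\gamma > n-2$. Where $\zeta<1$, it is $O(\|R'\|_{L^1})$. For $R''$, use the inequality $\zeta(x')^{b-1} \lesssim \zeta(x)^{b-1} + \dist(x,x')^{b-1}$. The second term cancels the singularity of the kernel and contributes $O(\tau h^n)$. By \eqref{eqn:riesz}, which applies since $1<\gamma<n$, the first term contributes a constant times
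\[
    \tau \zeta^{b-1} \rho \, (\rho/h)^{-\gamma} \leq \varepsilon' \beta_g + C_{\varepsilon'} \, \tau \rho^{b - \gamma} h^{\gamma} \, ,
\]
where $\varepsilon' > 0$ is arbitrary and Young's inequality has been used. Altogether, for small $h$,
\begin{equation} \label{eqn:Gleaf}
    |\G R_g| \leq C \varepsilon' \beta_g + C_{\varepsilon'} \, \tau h^n (h + \rho_g)^{1-n} \, .
\end{equation}

\smallskip \noindent \textsc{Step 3: Summation.} Let $P = \sum_g t_g [D_g]$ and
\[
    Y = \sum_g (Y_g - \G R_g) + \Big( f \Pi - \sum_g f_g \, \Phi \Pi_0 \Big) \, ,
\]
where each $\Phi \Pi_0$ refers to the leaf $D_g$. Proposition \ref{prop:green} gives $\partial(P+Y) = \partial(f\Pi)$. The last bracket takes values in $\V$ and is $O(h)$, because $\sum f_g = f$ and $\Phi \Pi_0 = \Pi + O(h)$ on the support of $f_g$.

Fix $\varepsilon'$ so small that the first term of \eqref{eqn:Gleaf} is absorbed by the first term of \eqref{eqn:Ymargin}. Then \eqref{eqn:sums} gives $Y \geq -C\tau \, \Xi$. Each $Y_g$ and each $\G R_g$ has $L^1$ norm $O(\tau h^n)$, and there are $O(h^{-n})$ leaves, so $\|Y\|_{L^1} \lesssim \tau$. Finally, $\mass(P) \leq (1 + O(h)) \int f$. It suffices to take $h$ small.
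\end{proof}

\begin{prop} \label{prop:rect}
Let $S$ be an integrable field that is continuous on an open set of full measure and satisfies $S \geq c \, \Xi$ for some $c > 0$. Then there is a current $T = \sum t_j [D_j]$, of the form described in the Main Theorem, with $\partial T = \partial S$.
\end{prop}

\begin{proof}
Choose a continuous function $0 \leq \chi \leq 1$, compactly supported in the open set, with $\mass(\chi S) \geq \frac{9}{10} \mass(S)$. At each point, $S$ is a finite positive combination of special Lagrangian planes. A partition of unity therefore approximates $\frac12 \chi S$ uniformly by a finite sum $\sum f_{\alpha} \Pi_{\alpha}$ of fields of the kind in Proposition \ref{prop:condense}. If the approximation is close enough, then $S - \sum f_{\alpha} \Pi_{\alpha} \geq \frac{c}{4} \Xi$.

Apply Proposition \ref{prop:condense} to each term with $\varepsilon$ sufficiently small, and put
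\[
    P_1 = \sum_{\alpha} P_{\alpha} \, , \qquad S_1 = S - \sum_{\alpha} f_{\alpha} \Pi_{\alpha} + \sum_{\alpha} Y_{\alpha} \, .
\]
Then $\partial (P_1 + S_1) = \partial S$, and $S_1$ satisfies the hypotheses again, with a smaller constant $c$. Mass is a linear function on special Lagrangian currents, so $\mass(S_1) \leq \frac34 \mass(S)$ and $\mass(P_1) \leq \mass(S)$.

Iterating gives currents $P_k$ and $S_k$ with $\partial (P_1 + \dots + P_k + S_k) = \partial S$, whose masses decrease geometrically. The sum $T = \sum P_k$ converges in mass and has the required properties.
\end{proof}

\subsection{Completing the Proof}

Suppose that $[\Gamma] = \partial T$ for a special Lagrangian current $T$. Then $\Gamma$ is null-homologous. Moreover, $\int_{\Gamma} \omega \wedge \phi = T(\omega \wedge \dif \phi) = 0$ for every $(n-3)$-form $\phi$, so $\Gamma$ is isotropic.

Conversely, let $\Gamma$ be isotropic and null-homologous. At each point of $\Gamma$, the orthogonal complement of $T\Gamma \oplus J T\Gamma$ is a complex line. Exactly one unit vector in this line completes the oriented plane $T\Gamma$ to a special Lagrangian plane, with this vector as its outward conormal. These vectors trivialize the symplectic normal bundle of $\Gamma$. The isotropic neighbourhood theorem \cite{mcduff} now gives a Lagrangian submanifold $L_0 \cong \Gamma \times (-\varepsilon, \varepsilon)$ that is tangent along $\Gamma$ to these special Lagrangian planes. Let $y$ be the signed distance to $\Gamma$ in $L_0$, positive on the inward side. The phase of $L_0$ is $O(y)$.

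Consider graphs of $\dif u$ in a Weinstein neighbourhood of $L_0$ whose fibres are normal to $L_0$, with $u = O(y^3)$. For $j \geq 1$ and $v \in C^{\infty}(\Gamma)$, adding $y^{j+2} v$ to $u$ changes the phase by
\[
    \pm (j+2)(j+1) \, y^{j} v + O(y^{j+1}) \, .
\]
The Taylor coefficients of the phase can thus be removed one after another. By Borel's lemma, there is a smooth Lagrangian submanifold $L \supset \Gamma$ whose phase vanishes to infinite order along $\Gamma$.

Apply Proposition \ref{prop:spread} with $O = \{y > 0\}$, so that $\Gamma_O = [\Gamma]$. It gives a field $S \geq \Xi$, continuous off $\Gamma$, with $\partial S = [\Gamma]$. Proposition \ref{prop:rect} converts $S$ into the required sum of discs. This proves the Main Theorem. \hfill \qedsymbol

\section{Densities and Integer Multiplicities} \label{sect:cor}

\begin{proof}[Proof of the Density Theorem]
Apply Proposition \ref{prop:spread} with $O = L \setminus K$. The frontier $Z$ is contained in $K$, and $\Gamma_O = - \partial [K]$ is null-homologous. Hence $T = [K] + S$ is a special Lagrangian current without boundary.

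Since $S$ is continuous off $Z$, the density of $T$ is zero off $K$ and is one on $K \setminus Z$. For $p \in Z$, the mass of $T$ in $B_t(p)$ is
\[
    \vol (K \cap B_t(p)) + \vol (O \cap B_t(p)) + o(t^n) = \vol(L \cap B_t(p)) + o(t^n) \, ,
\]
so the density is one there as well.
\end{proof}

\begin{proof}[Proof of the Corollary]
(1) The metric of $M$ is real analytic. Use real analytic Darboux coordinates, and solve the Dirichlet problem described before Proposition \ref{prop:condense} with small boundary values that are smooth but nowhere real analytic. The graph of $\dif u$ is a special Lagrangian disc $L$, smooth up to its boundary and real analytic in its interior. It does not extend as an analytic submanifold across any boundary point, since otherwise $u$ would be analytic near that point. Let $D \subset L$ be the part lying over the ball of radius $\frac12$, and let $\Gamma$ be $\partial D$ with the opposite orientation.

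Suppose that $T$ is an integral special Lagrangian current with $\partial T = k[\Gamma]$. Then $T' = T + k [D]$ is an integral special Lagrangian cycle. Its support contains $D$, because calibrated currents cannot cancel. By Almgren's theorem \cite{almgren, ds}, the support of an $n$-dimensional area-minimizing integral cycle is a smooth submanifold outside a closed set $X$ of Hausdorff dimension at most $n-2$. This submanifold is minimal, and hence real analytic.

The set $\mathrm{int}(L) \setminus X$ is connected. The points of this set near which $L$ lies in the support of $T'$ form a non-empty open subset, which is also closed by analyticity. So the support of $T'$ contains $L$. Near any point of $\partial L \setminus X$, it is then an analytic extension of $L$, which is a contradiction.

(2) Let $T$ be given by the Main Theorem. The least mass of a real current in a class of $H_n(M,\Gamma;\R)$ is a norm on that space, and on the class of $T$ it equals $T(\Re\,\Omega)$. Rational classes with boundary $[\Gamma]$ are dense among the real classes with that boundary. So there is a rational class $\mathbf{a}$, with $\partial \mathbf{a} = [\Gamma]$, whose norm is at most $\mass(T) + 1$ and exceeds $\langle \mathbf{a}, \Re\,\Omega \rangle$ by less than $\varepsilon/2$.

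Federer \cite[Section 5]{federer} proved that the least mass of an integral current in the $k$-th multiple of an integral relative class, divided by $k$, tends to the norm of that class. Take $k$ large and divisible, and let $T_k$ minimize mass in an integral class representing $k \mathbf{a}$. Its boundary is a cycle of dimension $n-1$ supported in $\Gamma$, so it equals $k[\Gamma]$. The stated bounds follow, with $C = \mass(T) + 2$.
\end{proof}

Finally, both theorems fail when $n = 2$. Special Lagrangian currents are then positive $(1,1)$-currents for a rotated complex structure, and Siu's theorem \cite{siu} says that $\{\Theta \geq 1\}$ is a complex subvariety whenever the current is closed. This rules out the conclusion of the Density Theorem when $K$ is a disc. It also shows that the curve $\Gamma$ constructed in part (1) above bounds no special Lagrangian current $T$, even with real coefficients. Indeed, the set where $T + [D]$ has density at least one would be a complex curve containing $D$, and hence $L$, and it would extend $L$ analytically across all but finitely many points of $\partial L$.

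\end{document}
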